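\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}^1}
\def\w{\omega}
\def\tn{\otimes}
\def\f{\varphi}
\def\sB{\mathsf{B}}
\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\WZ}{WZ}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{A Drinfeld--Kohno theorem for braided surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

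\begin{abstract}
Cirio and Faria Martins derived a flat Knizhnik--Zamolodchikov 2-connection from the String Lie 2-algebra, and asked whether its two-dimensional holonomy extends to braided surfaces with branch points. We prove that it does in the classical limit, where the Knizhnik--Zamolodchikov equations become the Schlesinger equations. The holonomy integral converges at branch points and, after explicit local corrections, is an isotopy invariant of coloured braid cobordisms. For a closed surface in $S^4$ we prove that it equals the Cheeger--Chern--Simons invariant of a Seifert hypersurface. Every irreducible $\mathrm{SL}_N(\C)$-representation of every 2-knot group is reached in this way, up to a central twist. In particular, the holonomy distinguishes the 2-twist-spun trefoil from its reverse, and it computes the volume of the fibre of any fibred 2-knot with hyperbolic fibre.
\end{abstract}

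\section*{Introduction}

Let $\C(n)$ be the space of $n$-tuples of distinct complex numbers, and put $\w_{ab}=d\log(z_a-z_b)$. A symmetric invariant tensor $r$ of a Lie algebra gives the flat Knizhnik--Zamolodchikov (KZ) connection $A=\sum_{a<b}r^{ab}\w_{ab}$ on $\C(n)$. Its place in topology rests on two facts. First, its holonomy can be regularized where two strands meet, and it then yields link invariants. Second, this holonomy agrees with an invariant that has an independent, algebraic definition. This is the Drinfeld--Kohno theorem \cite{Dr,Ko1}.

Cirio and Faria Martins \cite{CFM1,CFM2,CFM3} set out to do the same one dimension higher. They defined infinitesimal 2-braidings, attached to each coherent one a flat 2-connection $(A,B)$ on $\C(n)$, and found an example in the String Lie 2-algebra of $\mathfrak{sl}_2$. A braided surface without branch points is a map from a square to $\C(n)/S_n$, so it has a two-dimensional holonomy. But $\C(n)$ is aspherical, and such a surface is determined by its boundary. All the knotting comes from the branch points, where the forms $\w_{ab}$ are singular. Whether the holonomy converges there, or can be regularized so as to give invariants of surfaces, is posed as an open problem in the introductions of \cite{CFM2} and \cite{CFM3}.

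In this paper we solve this problem for the classical limit of the String 2-connection, and we identify the resulting invariant.

Let $G=\mathrm{SL}_N(\C)$. Fix $\lambda\in\mathfrak{sl}_N$ which is \emph{non-resonant}: no two of its eigenvalues differ by a non-zero integer. Let $S\subset\Sigma\times\C$ be a braided surface over a surface $\Sigma$, with local sheets $z_1,\dots,z_n$. We consider maps $g\colon S\to G$ whose restrictions $g_a$ to the sheets satisfy:
\begin{equation}\label{sch}
dg_a\,g_a^{-1}=\sum_{b\neq a}(X_b-X_a)\,\w_{ab},\qquad\text{where } X_a=g_a\lambda g_a^{-1}.
\end{equation}
The $X_a$ then solve the Schlesinger equations, so $g$ has a monodromy representation $\rho$, defined on the fundamental group of the complement of $S$. Our results are the following.

\begin{enumerate}
\item For $N=2$, the two-dimensional holonomy of the String 2-connection along $g$ converges absolutely at branch points. After adding an explicit weight at each of them, and making a gauge transformation, it is the Wess--Zumino term of $g$ (Theorem \ref{conv}). The latter makes sense for every $N$. Solutions of \eqref{sch} can have poles, and we correct for each pole by a residue. We call the result $\Hol(S,g)$.
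\item If $S$ is closed, and hence a surface in $S^4$, then (Theorem \ref{main}):
$$\Hol(S,g)=\CS(S,\rho)\quad\text{in }\C/\Z .$$
The right hand side is the Cheeger--Chern--Simons invariant of $\rho$ on a Seifert hypersurface of $S$. It is the value of a 3-cocycle of the discrete group $G$. This is our analogue of the Drinfeld--Kohno theorem.
\item For braid cobordisms, $\Hol(S,g)$ depends only on the boundary values of $g$ and on the isotopy class of $S$ relative to the boundary. The isotopy need not preserve the braiding (Theorem \ref{cob}).
\item There are enough solutions. In particular every irreducible representation of a 2-knot group in $G$ occurs as a monodromy, up to a central twist which does not affect $\CS$ (Theorem \ref{exist} and Corollary \ref{knots}).
\end{enumerate}

The proof of the second statement uses the fact that $S$ is the zero set of a family of polynomials $\f$. The set where $\f$ is real and positive is a Seifert hypersurface. In the gauge given by \eqref{sch}, the Chern--Simons form integrates to zero over it, fibre by fibre, by Abel's theorem on the Riemann sphere. Only the boundary term survives.

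\subsection*{Relation with earlier work}

The holonomy of KZ 2-connections has so far been studied as a formal power series. Kohno \cite{Ko2} approached braid cobordisms through formal homology connections, and Kemp \cite{Ke} used the 2-connection of \cite{CFM3} to construct hexagonators and pentagonators. The invariants below cannot be seen in such a series (Remark \ref{pert}).

Both sides of our formula are built from known ingredients. The relation between the KZ and Schlesinger equations is due to Reshetikhin \cite{Re} and Harnad \cite{Ha}, and frames like the $g_a$ appear in \cite{JMU}. Our treatment of poles uses Malgrange's description of them \cite{Ma} and Bolibruch's theorem on the Riemann--Hilbert problem, in the form given in \cite{EV}. For the relation between Chern--Simons and Wess--Zumino terms see \cite{Fr}. Bloch and Esnault \cite{BE} studied Chern--Simons forms of Fuchsian systems with moving poles for a different purpose. On the topological side, Ruberman \cite{Ru} used volumes of Seifert hypersurfaces to study 2-knots, and Taniguchi \cite{Ta} studied their $\mathrm{SU}(2)$ Chern--Simons invariants. Related state sums are in \cite{CJKLS,IK}. What is new here is the extension of the KZ holonomy to branch points and poles, and its equality with these invariants.

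The results have three limits. We work with the classical limit, which is itself a linear KZ 2-connection in an infinite dimensional categorical representation (Section \ref{rep}); we do not treat the adjoint representation of \cite{CFM2}. For surfaces of positive genus we only reach representations that are trivial on longitudes. Finally, Theorem \ref{main} shows that the invariant is homotopy theoretic, so it does not detect exotic surfaces.

\subsection*{Plan of the paper}

Section \ref{prel} fixes conventions. In Section \ref{string} we compute the String 2-connection along solutions of \eqref{sch} and prove convergence at branch points. In Section \ref{hol} we define $\Hol(S,g)$ and construct solutions. Section \ref{dk} contains the main theorem and its consequences.

\section{Preliminaries on braided surfaces and Chern--Simons invariants}\label{prel}

\subsection{Braided surfaces}

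Throughout, $\Sigma$ is the oriented sphere $S^2$ or the square $[0,1]^2$. Let $q\mapsto\f_q$ be a smooth map from $\Sigma$ to the space of monic polynomials of degree $n$. On the square we assume that it is independent of the normal coordinate near each side. A \emph{holomorphic disc} is a closed disc $D\subset\Sigma$ with a complex coordinate $t$, centred at $t=0$, on which $\f$ depends holomorphically. The coordinate may reverse the orientation.

\begin{Definition}[Braided surface]
The set $S=\{(q,z)\in\Sigma\times\C:\f_q(z)=0\}$ is a braided surface if the discriminant of $\f_q$ vanishes only at finitely many interior points, the branch points, each of which is the centre of a holomorphic disc on which the discriminant has a simple zero.
\end{Definition}

The sign $\epsilon(q)$ of a branch point is $+1$ if $t$ preserves the orientation, and $-1$ otherwise. After a holomorphic change of $t$, near the double root we have:
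\begin{equation}\label{local}
\f=(y^2-t)\cdot(\text{unit}),\qquad y=z-a(t).
\end{equation}
Thus $\f\colon\Sigma\times\C\to\C$ is a submersion along $S$. We orient $S$ by its projection to $\Sigma$. Since $\Sigma$ is simply connected, the fundamental group of the complement of $S$ is generated by the meridians in any one unbranched fibre.

We regard $S^2\times\C$ as the complement of the circle $\{0\}\times S^1$ in $S^4=(S^2\times D^2)\cup(D^3\times S^1)$. By the theorem of Viro and Kamada \cite{Ka}, every closed oriented surface in $S^4$ is isotopic to a braided surface over $S^2$.

\subsection{Wess--Zumino terms and Chern--Simons invariants}

The group $G$ is 2-connected, and the closed holomorphic 3-form
$$H=\frac1{24\pi^2}\tr\,(dg\,g^{-1})^3$$
has integer periods. At the identity it is a multiple of the cocycle that defines the String Lie 2-algebra. A smooth 2-cycle $c$ in $G$, for instance a map from a closed oriented surface, has a \emph{Wess--Zumino term} $\WZ(c)\in\C/\Z$, the integral of $H$ over any 3-chain with boundary $c$.

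Given a 1-cycle $\gamma$ in $G$, consider pairs $(c,v)$, where $c$ is a 2-chain with $\partial c=\gamma$ and $v\in\C/\Z$. Identify $(c,v)$ with $(c',v+\WZ(c-c'))$. The classes form a $\C/\Z$-torsor $L(\gamma)$, with $L(0)=\C/\Z$. We write $\WZ(c)\in L(\partial c)$ for the class of $(c,0)$. It is additive in $c$.

We write flat connections as $d-\Omega$, so that $d\Omega=\Omega\wedge\Omega$. The Chern--Simons form is $\cs(\Omega)=\frac1{24\pi^2}\tr\Omega^3$. It equals $\Psi^*H$ for any local solution of $d\Psi=\Omega\Psi$. Let $V$ be a compact oriented 3-manifold with a flat $G$-bundle whose monodromy is trivial on each boundary component. Choose any trivialization, with connection form $\Omega$, and any solution $\Psi\colon\partial V\to G$ along the boundary. Put:
\begin{equation}\label{defcs}
\CS(V)=\int_V\cs(\Omega)-\WZ(\Psi)\in\C/\Z .
\end{equation}
Cap off $V$ by handlebodies carrying the trivial flat bundle, and extend $\Psi$ over them. This shows that \eqref{defcs} is the Cheeger--Chern--Simons invariant \cite{CS} of the resulting closed manifold. Hence it is independent of the choices, and it is constant along paths of such flat bundles.

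Now let $F\subset S^4$ be a closed oriented surface. Let $\rho\colon\pi_1(S^4\setminus F)\to G$ be trivial on the \emph{longitudes}, that is, on the copy of $F$ pushed off along a Seifert hypersurface. This is automatic if $F$ consists of spheres. We put $\CS(F,\rho)=\CS(V)$, where $V$ is a Seifert hypersurface in the exterior of $F$, \emph{oriented so that} $\partial V=-F$. This does not depend on $V$. Indeed, replace $F\times D^2$ by $W\times S^1$, where $W$ is a union of handlebodies. Then $\rho$ extends over the new closed 4-manifold, and $V\cup W$ is Poincar\'e dual, up to a fixed sign, to the linking number class.

\section{The String 2-connection at a branch point}\label{string}

In this section $N=2$, and $\lambda$ is upper triangular with $\lambda_{11}=\mu$. Put $G^\circ=\{g\in G:g_{21}\neq0\}$ and $x(g)=g_{11}/g_{21}$.

\subsection{The classical limit as a categorical representation}\label{rep}

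We use the conventions of \cite{CFM3}. Put:
$$f=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\quad e=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad k=\begin{pmatrix}-\frac12&0\\0&\frac12\end{pmatrix},\quad r=f\tn e+e\tn f-2k\tn k=\sum_is_i\tn t_i .$$
Wagemann's String crossed module \cite{Wa} is $d\colon\mathbb F_0\to\mathbb F_1\rtimes_\alpha\mathfrak{sl}_2$. Here $\mathbb F_0=\C[x]$ and $\mathbb F_1=\C[x]dx$. The elements $f,k,e$ act as $\partial_x$, $x\partial_x$, $x^2\partial_x$, the ideal $\mathbb F_1$ acts trivially on $\mathbb F_0$, and the bracket is twisted by $\alpha(k,e)=dx$. Let:
\begin{multline*}
P=2\,(k\tn f\tn x+k\tn x\tn f-f\tn k\tn x-f\tn x\tn k)\\
+\sum_i\big(s_i\tn t_i\tn1+s_i\tn1\tn t_i-2\cdot1\tn s_i\tn t_i\big).
\end{multline*}
The main theorem of \cite{CFM2} says that $(2r,-8P)$ is an infinitesimal 2-Yang--Baxter operator.\footnote{The arXiv text of \cite{CFM3} displays the two groups of terms of $P$ with the opposite relative sign. We follow \cite{CFM2}.} Consequently the pair
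\begin{equation}\label{AB}
A=\sum_{a<b}r^{ab}\w_{ab},\qquad B=\sum_{a<b<c}\big(\w_{bc}\wedge\w_{ca}\,P^{abc}-\w_{ca}\wedge\w_{ab}\,P^{cab}\big)
\end{equation}
is a flat and fake flat 2-connection in any categorical representation. (We take the curvature to be $dA+\frac12[A\wedge A]$, which removes a factor 2 from the $B$ of \cite{CFM3}.)

To pass to the classical limit, tensor the crossed module with $\C[\eta]/(\eta^2)$. Replace $r$ by $(\eta_1+\eta_2)r$ and $P$ by $(\eta_1+\eta_2)(\eta_1+\eta_3)P$, where $\eta_a$ is $\eta$ in the $a$-th factor. The product of $\eta_a+\eta_b$ over the edges of any tree on $m$ vertices is the elementary symmetric polynomial of degree $m-1$. So all the terms of each categorified 4-term relation acquire the same factor, as do those of the symmetry and fake flatness conditions. Therefore \eqref{AB} remains flat and fake flat.

Let $\mathcal O$ be the space of holomorphic functions of $h\in G^\circ$. The enlarged crossed module acts on the complex $\mathcal O\xrightarrow{\,0\,}\mathcal O$ as follows:
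\begin{itemize}
\item[-] $Y\in\mathfrak{sl}_2$ acts as the vector field $\dot h=-Yh$;
\item[-] $\eta Y$ acts as multiplication by $\tr(Yh\lambda h^{-1})$;
\item[-] $p\in\mathbb F_0$ acts as the homotopy given by multiplication by $p(x(h))$;
\item[-] $\mathbb F_1$, $\eta\mathbb F_1$ and $\eta\mathbb F_0$ act as zero.
\end{itemize}
This is a categorical representation, because multiplication operators commute, the map $h\mapsto h\lambda h^{-1}$ is equivariant, and $f,k,e$ send the function $x(h)$ to $1,x,x^2$.

Put $X_a=h_a\lambda h_a^{-1}$, and:
$$\Omega_a=\sum_{b\neq a}X_b\,\w_{ab},\qquad\ell_a=\sum_{b\neq a}\w_{ab}=d\log\f'(z_a),\qquad\text{where }\f'=\partial_z\f .$$
We have $\sum_is_i\tr(t_iX)=-X$. Hence $A$ acts by vector fields on $(G^\circ)^n$, and its horizontal sections are the functions that are constant along the solutions of:
\begin{equation}\label{char}
dh_a\,h_a^{-1}=\Omega_a .
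\end{equation}
The form $B$ acts by multiplication operators, which map into the $n$ summands of degree one of the tensor power. Let $\sB$ be the sum of these $n$ components. It is the scalar 2-form obtained from \eqref{AB} by substituting, in the $a$-th factor, $\tr(YX_a)$ for $Y$ and $x_a=x(h_a)$ for $x$. Parallel transport is composition with the flow \eqref{char}. So, as far as this flow exists, \emph{the two-dimensional holonomy along a solution of \eqref{char} is the integral of $\sB$.}

Let us compute $\sB$. Write $f_a=\tr(fX_a)=-(X_a)_{21}$ and $k_a=\tr(kX_a)=-(X_a)_{11}$. The substitution sends $r^{ab}$ to $-\tr(X_aX_b)$. By Arnold's relation, a triple $a<b<c$ contributes the sum over its cyclic permutations of:
$$2x_a(f_bk_c-k_bf_c)\,\w_{ab}\wedge\w_{ac}+\tr(X_bX_c)\,\w_{bc}\wedge(\w_{ab}+\w_{ac}).$$
Summing over triples we obtain:
\begin{equation}\label{sB}
\sB=\sum_a\Big(2x_a\,(\Omega_a)_{21}\wedge(\Omega_a)_{11}+\tr(X_a\Omega_a)\wedge\ell_a\Big).
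\end{equation}

\subsection{Convergence of the two-dimensional holonomy}

Put $g_a=h_a\,\f'(z_a)^{-\lambda}$. This changes neither $X_a$ nor $x_a$, and it turns \eqref{char} into \eqref{sch}. The coefficient of $\w_{ab}$ now vanishes when $g_a=g_b$, which allows two sheets to meet. We use the next definition for every $N$.

\begin{Definition}[Solution]
A solution on a braided surface $S$ is a continuous map $g\colon S\to G$ which, away from the branch points, is smooth and satisfies \eqref{sch}.
\end{Definition}

Over a holomorphic disc the right hand side of \eqref{sch} has type $(1,0)$. So a solution is holomorphic there, and by the removable singularity theorem this includes the branch points. In particular it is smooth on all of $S$.

Write $\theta=dg\,g^{-1}$ and $X=g\lambda g^{-1}$. On $G^\circ$ define a 2-form and a multivalued function:
$$b=2x\,\theta_{21}\wedge\theta_{11},\qquad\psi=xX_{21}+2\mu\log g_{21}.$$

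\begin{Theorem}\label{conv}
We have $db=8\pi^2H$. Along any solution $g\colon S\to G^\circ$:
\begin{equation}\label{gauge}
\sB=\sum_a\big(g_a^*b+g_a^*d\psi\wedge\ell_a\big),
\end{equation}
and $\sB$ is absolutely integrable over $\Sigma$. If $\log g_{21}$ has a continuous branch on $S$, then:
\begin{equation}\label{weight}
\int_\Sigma\sB+2\pi i\sum_{q}\epsilon(q)\,\psi(q)-\int_{\partial S}\psi\;d\log\f'=\int_Sg^*b .
\end{equation}
Here $q$ runs over the branch points, and $\psi(q)$ is the value of $\psi\circ g$ at the double root.
\end{Theorem}

\begin{Proof}
From $dg=\theta g$ and $dX=[\theta,X]$ we get:
$$dx=\theta_{12}+2x\theta_{11}-x^2\theta_{21},\qquad d\log g_{21}=x\theta_{21}-\theta_{11},\qquad dX_{21}=2(X_{11}\theta_{21}-X_{21}\theta_{11}).$$
Since $2\theta_{21}\wedge\theta_{11}=d\theta_{21}$ is closed, $db=2\theta_{11}\wedge\theta_{12}\wedge\theta_{21}=\frac13\tr\theta^3=8\pi^2H$. The first column of $g$ is an eigenvector of $X$, so $X_{11}x+X_{12}=\mu x$ and $X_{21}x-X_{11}=\mu$. Therefore:
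$$X_{21}\,dx+2\mu\,d\log g_{21}=X_{21}\theta_{12}+2X_{11}\theta_{11}+X_{12}\theta_{21}=\tr(X\theta).$$
Equation \eqref{sch} says that $\Omega_a=g_a^*\theta+X_a\ell_a$. Substituting in \eqref{sB}, the $a$-th term becomes the sum of $g_a^*b$ and $g_a^*\big(x\,dX_{21}+\tr(X\theta)\big)\wedge\ell_a$. This is \eqref{gauge}.

Thus $\sB$ is the sum over the sheets of the form $g^*b+g^*d\psi\wedge d\log\f'$ on $S$. By \eqref{local}, $y$ is a coordinate on $S$ near a double root, and $\f'$ is $y$ times a unit there. So this form is $O(1/|y|)$, hence integrable. Stokes' theorem on $S$, with small discs around the double roots removed, gives \eqref{weight}.
\end{Proof}

The boundary term in \eqref{weight} involves only the boundary braids, and amounts to a gauge transformation. The number $2\pi i\,\epsilon(q)\psi(q)$ is the weight of a branch point, which is the datum sought in \cite{CFM3}. Since $H_2(G^\circ)=0$, for every 2-cycle $c$ in $G^\circ$ we have $\frac1{8\pi^2}\int_cb=\WZ(c)$ modulo $\Z$. So the corrected holonomy, divided by $8\pi^2$, is $\WZ(g)$. In this form it no longer requires $g$ to stay in $G^\circ$, or $N$ to be 2.

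\section{The holonomy of a coloured braided surface}\label{hol}

From now on $N$ is arbitrary.

\subsection{The flat connection on the complement}

\begin{Lemma}\label{normal}
Let $g$ be a solution on $S$. Then $\Omega=\sum_aX_a\,d\log(z-z_a)$ extends to a smooth flat connection form on $(\Sigma\times\C)\setminus S$. Near $S$ there is a unique smooth $G$-valued function $\Gamma$, holomorphic in $z$, such that $\Gamma|_S=g$ and:
\begin{equation}\label{Gamma}
\Omega=d\Gamma\,\Gamma^{-1}+\Gamma\lambda\Gamma^{-1}\,\frac{d\f}{\f}.
\end{equation}
Both $\Omega$ and $\Gamma$ are holomorphic over holomorphic discs.
\end{Lemma}

\begin{Proof}
By \eqref{sch}, $dX_a=\sum_b[X_b,X_a]\w_{ab}$. With Arnold's relation this gives $d\Omega=\Omega\wedge\Omega$ away from the branched fibres. Near a branch point use \eqref{local}. The colliding sheets are $y=\pm\sqrt t$. Their residues are $M\pm\sqrt t\,M'$, with $M$ and $M'$ holomorphic in $t$. Their contribution to $\Omega$ is:
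$$M\,d\log(y^2-t)+M'\,\frac{2t\,dy-y\,dt}{y^2-t}=(M+yM')\,d\log(y^2-t)-2M'\,dy .$$
So $\Omega$ extends, with a logarithmic pole along $S$ of residue $g\lambda g^{-1}$.

Near a point of $S$ take coordinates $(\sigma,w)$, with $w=\f$. Here $\sigma=y$ at a double root, and $\sigma=q$ elsewhere. Write $\Omega=R\,dw/w+\xi$, where $R$ and $\xi$ are smooth, holomorphic in $w$, and $\xi$ has no $dw$ component. On the $a$-th sheet, $\xi$ restricts to the same form as $\Omega-X_a\,d\f/\f=\sum_{b\ne a}(X_b-X_a)\,d\log(z-z_b)$. So \eqref{sch} is equivalent to $\xi|_S=dg\,g^{-1}$.

As $\lambda$ is non-resonant, the equation $w\partial_w\Gamma=R\Gamma-\Gamma\lambda$, with $\Gamma(\sigma,0)=g(\sigma)$, has a unique solution that is holomorphic in $w$. It depends smoothly on $\sigma$, and holomorphically when the data do. Then $\Gamma^{-1}\Omega\Gamma-\Gamma^{-1}d\Gamma=\lambda\,dw/w+\xi'$, where $\xi'$ has no $dw$ component and vanishes at $w=0$. Flatness gives $w\partial_w\xi'=[\lambda,\xi']$. By non-resonance all the Taylor coefficients of $\xi'$ vanish. This proves \eqref{Gamma} locally, and the local functions $\Gamma$ agree by uniqueness.
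\end{Proof}

\begin{Definition}[Colouring]
A colouring of $S$ is a flat $G$-bundle on $(\Sigma\times\C)\setminus S$, together with a frame on a punctured neighbourhood of $S$ in which the connection form is $\lambda\,d\f/\f$.
\end{Definition}

By Lemma \ref{normal}, a solution determines a colouring. A punctured neighbourhood of $S$ is the product of $S$ with a punctured disc, on which $\f$ is the coordinate. Hence a representation $\rho$ is the monodromy of a colouring if, and only if, it sends meridians to conjugates of $e^{2\pi i\lambda}$ and is trivial on the parallel surface $\{\f=\delta\}$, for small $\delta\neq0$.

\subsection{Poles}

Solutions of the Schlesinger equations have poles along divisors, which a real surface cannot in general avoid. We must therefore allow them.

\begin{Definition}[Solution with poles]\label{poles}
A solution with poles is a solution over the complement of finitely many interior points of $\Sigma$, called poles, with the following property. Each pole is the centre of a holomorphic disc $D$. There are a number $z_*$, which is not a root of $\f_t$ for any $t\in D$, and a $G$-valued function $u(t,z)$ such that:
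\begin{enumerate}
\item[(i)] $u$ is a polynomial in $1/(z-z_*)$, with constant term $1$, whose coefficients are holomorphic for $t\neq0$;
\item[(ii)] $\Omega'=u^{-1}\Omega u-u^{-1}du$ extends holomorphically across $t=0$, away from $S$ and from $z=z_*$;
\item[(iii)] $\Gamma'=u^{-1}\Gamma$ extends holomorphically across $t=0$, near $S$.
\end{enumerate}
\end{Definition}

A pole is allowed to be a branch point. We take the discs of the poles to be disjoint. Choose a smooth function $\chi\colon D\to[0,1]$ which is $0$ near $t=0$ and $1$ near $\partial D$. Let $\wt u$ be obtained from $u$ by replacing $1/(z-z_*)$ with $\chi(t)/(z-z_*)$. Over $D$ put:
$$\wt\Omega=\wt u\,\Omega'\,\wt u^{-1}+d\wt u\,\wt u^{-1},\qquad\wt\Gamma=\wt u\,\Gamma',\qquad\wt g=\wt\Gamma|_S .$$
Outside the discs keep $\Omega$, $\Gamma$ and $g$. Then $\wt g$ is smooth on all of $S$, and \eqref{Gamma} holds for $\wt\Omega$ and $\wt\Gamma$. The form $\wt\Omega$ is smooth away from $S$ and from the sets $D\times\{z_*\}$. The forms $\Omega$ and $\Omega'$ glue to a flat bundle, which extends over the missing point $(0,z_*)$ because a punctured 4-ball is simply connected. So a solution with poles still determines a colouring, and $\wt\Omega$ is a connection form for it.

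Let $\Delta$ be a small closed disc around $z_*$, such that $D\times\Delta$ is disjoint from $S$. Orient $D$ as a subset of $\Sigma$. For the pole $q$ put:
$$m_q=\int_{D\times\partial\Delta}\cs(\wt\Omega),\qquad\kappa_q=\frac1{2\pi i}\int_{D\times\partial\Delta}\log\f\;\cs(\wt\Omega).$$

\begin{Lemma}\label{integer}
The number $m_q$ is an integer, so $\kappa_q\in\C/\Z$ does not depend on the branch of the logarithm. None of $m_q$, $\kappa_q$ and $\WZ(\wt g)$ depends on $\chi$, or changes when $D$ or $\Delta$ is shrunk.
\end{Lemma}

\begin{Proof}
Near the 3-sphere $\partial(D\times\Delta)$ the form $\wt\Omega$ is smooth and flat, so it equals $d\Psi\,\Psi^{-1}$ for some $\Psi$. The integral of $\cs(\wt\Omega)$ over this sphere is therefore a period of $H$. Wherever $\chi$ is locally constant, $\cs(\wt\Omega)$ is a holomorphic 3-form on a complex surface, hence zero. This applies near $\partial D\times\Delta$, so $m_q\in\Z$.

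Now regard the value of $\chi$ as a complex variable $s$. The integrands of $m_q$ and $\kappa_q$ are pulled back from holomorphic 3-forms in $(t,s,z)$, which are closed for reasons of degree. Likewise, for $t\ne0$, the map $\wt g$ factors through a holomorphic map from a complex surface, on which $H$ pulls back to zero. Two choices of $\chi$ differ only on a compact annulus. Stokes' theorem, applied to the linear homotopy between them, shows that they give the same values. We can thus take $\chi=1$ outside any smaller disc. Independence of $\Delta$ is Cauchy's theorem.
\end{Proof}

\begin{Definition}[Two-dimensional holonomy]
The two-dimensional holonomy of a solution with poles is:
$$\Hol(S,g)=\WZ(\wt g)-\sum_{\text{poles }q}\kappa_q\ \in L(g|_{\partial S}).$$
\end{Definition}

Without poles this is $\WZ(g)$. Its independence of $u$ and $z_*$ will follow from Theorems \ref{main} and \ref{cob}.

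\begin{Example}[The simplest pole]
Suppose that $u=1+K/(t(z-z_*))$, with $K$ constant and $K^2=0$. Then:
$$\cs(\wt\Omega)=\frac1{8\pi^2}\,d\Big(\frac{\chi}{t(z-z_*)}\Big)\wedge d\tr(K\Omega').$$
The form $\tr(K\Omega')=\tr(K\Omega)$ is holomorphic at $(0,z_*)$, by Hartogs' theorem. Cauchy's formula gives $\kappa_q=\frac{m_q}{2\pi i}\log\f_q(z_*)$.
\end{Example}

\subsection{Existence of solutions}

We use Bolibruch's theorem in the following form \cite[Theorem 0.2]{EV}. A vector bundle on $\PP$, with a logarithmic connection whose monodromy is irreducible, can be modified at any one of the singular points so that the bundle becomes trivial and the connection remains logarithmic.

\begin{Theorem}\label{exist}
Let $S$ be a coloured braided surface. Suppose that either $\Sigma=S^2$ and the monodromy is irreducible, or $\Sigma=[0,1]^2$ and over $\partial\Sigma$ the colouring comes from a solution. Then, after an arbitrarily small deformation of $S$ through braided surfaces, fixed near $\partial\Sigma$, the colouring comes from a solution with poles, which has the given boundary values.
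\end{Theorem}

\begin{Proof}
\emph{A frame at infinity.} Fix an unbranched point $q_0$, lying in $\partial\Sigma$ in the second case. The fibre over $q_0$ has a frame in which the connection form is $\sum_aX_a\,dz/(z-z_a)$, and which differs from the frame of the colouring by an invertible holomorphic matrix near each root. In the second case this is the hypothesis. In the first, use the colouring to extend the bundle over the roots, extend it logarithmically over $\infty$, and apply Bolibruch's theorem at $\infty$. The $X_a$ are traceless, so the frame has constant determinant, which we may take to be $1$. Parallel transport along $\Sigma\times\{z\}$, for large $|z|$, extends this frame near $z=\infty$ over all of $\Sigma$.

\emph{Holomorphic bundles.} Given $q\in\Sigma$, let $U$ be a small polydisc around $\f_q$ in the space of monic polynomials. Let $Z\subset U\times\C$ be the smooth hypersurface of roots. Topologically, $(U\times\C,Z)$ is the product of a ball with the fibre over $q$ or, if $q$ is a branch point, with the part of $(\Sigma\times\C,S)$ over a small disc. So the colouring near $q$ and the frame at infinity extend uniquely over $U$. Declaring the two frames to be holomorphic along $Z$ and along $z=\infty$, we obtain a holomorphic bundle $E$ on $U\times\PP$. These bundles agree for nearby points $q$.

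Let $\Theta\subset U$ be the set of polynomials over which $E$ is not trivial. As $E$ has degree zero, this is the locus where $H^0(E(-1))\neq0$, so it is analytic. The set of those $q$ for which $\Theta$ contains a neighbourhood of $\f_q$ is open and closed in $\Sigma$, and it omits $q_0$. Hence $\Theta$ is always a proper analytic subset.

Over $U\setminus\Theta$, the bundle $E$ has a unique holomorphic frame that agrees with the chosen one at $z=\infty$. Let $\Omega$ be the connection form in this frame, let $\Gamma$ be the matrix of the frame of the colouring, and put $g=\Gamma|_Z$. Then \eqref{Gamma} holds. Where the roots are simple, the coefficients of $\Omega-\sum_ag_a\lambda g_a^{-1}\,d\log(z-z_a)$ are entire in $z$ and $O(1/z)$, so they vanish. Restricting the regular part of \eqref{Gamma} to $Z$, as in the proof of Lemma \ref{normal}, gives \eqref{sch}. In the second case, the $\Sigma$-component of the connection form of the given solution is holomorphic in $1/z$ and vanishes at $\infty$. So its frame is the normalized frame of $E$ all along $\partial\Sigma$. Thus $\partial\Sigma$ avoids $\Theta$, and the boundary values are the given ones.

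\emph{General position.} Near each branch point, add to $\f$ a small polynomial of lower degree times a cut-off function, so that the holomorphic disc there is not contained in $\Theta$. After shrinking, this disc meets $\Theta$ in finitely many interior points. Outside these discs, make $\f$ transverse to a stratification of $\Theta$. It then meets $\Theta$ in finitely many points, at each of which $\Theta$ is a smooth hypersurface. Near such a point take holomorphic coordinates $(\tau,\zeta)$ on $U$ with $\Theta=\{\tau=0\}$. By transversality $t=\tau\circ\f$ is a coordinate on $\Sigma$. Deform $\zeta\circ\f$ to be constant near $t=0$. Now every point at which $\f$ meets $\Theta$ is the centre of a holomorphic disc $D$.

\emph{The poles.} At such a point write $E|_{t=0}=\bigoplus_j\mathcal O(k_j)$. Choose $z_*$ away from the roots, and a frame $(e_j)$ of $E$ near $(0,z_*)$ that is adapted to this splitting at $t=0$. Let $E'$ agree with $E$ away from $z_*$, and be spanned by the $(z-z_*)^{k_j}e_j$ near $z_*$. It is trivial over $t=0$, and hence over every $t\in D$ once $D$ is shrunk. Its frame normalized at $\infty$ is a holomorphic frame of $E$ over $D\times(\PP\setminus\{z_*\})$. For $t\neq0$ let $u$ be the matrix of this frame in the normalized frame of $E$. Both $u$ and $u^{-1}$ are polynomials in $1/(z-z_*)$ of bounded degree, with constant term $1$, so $\det u=1$. The conditions of Definition \ref{poles} hold.
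\end{Proof}

\section{The Drinfeld--Kohno theorem for braided surfaces}\label{dk}

\subsection{Closed surfaces}

We need a form of Abel's theorem on $\PP$.

\begin{Lemma}\label{abel}
Let $w$ be a non-constant polynomial and let $\delta>0$. Orient $\gamma=w^{-1}[\delta,\infty]\subset\PP$ by increasing $w$. If $\beta$ is a rational 1-form with no pole on $\gamma$, then, with the principal branch of the logarithm:
$$\int_\gamma\beta=-\sum_{\text{poles of }\beta}\Res\ \log(1-w/\delta)\,\beta .$$
Simple poles at the roots of $w$ contribute nothing to the sum.
\end{Lemma}

\begin{Proof}
The function $\log(1-w/\delta)$ is holomorphic on $\PP\setminus\gamma$. Its imaginary part tends to $-\pi$ on the left of $\gamma$ and to $\pi$ on the right. Apply the residue theorem to $\PP\setminus\gamma$. Small circles around the ends of $\gamma$ contribute nothing in the limit, since the singularities there are logarithmic. The last statement holds because the logarithm vanishes at the roots of $w$.
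\end{Proof}

\begin{Theorem}\label{main}
Let $S\subset S^4$ be a braided surface over $S^2$. Let $g$ be a solution with poles on $S$, with monodromy $\rho$. Then:
$$\Hol(S,g)=\CS(S,\rho)\quad\text{in }\C/\Z .$$
\end{Theorem}

\begin{Proof}
\emph{A Seifert hypersurface.} Put $w=c\,\f$, where $c$ is a constant with $|c|=1$. By Sard's theorem we can choose $c$ so that $1$ is a regular value of $w/|w|$, and so that $w(q,z_*)\notin[0,\infty)$ for each pole $q$. By Lemma \ref{integer} we may shrink the sets $D\times\Delta$ until $w$ takes no value in $[0,\infty)$ on them. For small $\delta>0$ and large $R$ put:
$$V=w^{-1}[\delta,R],\qquad S_\delta=w^{-1}(\delta),\qquad S_R=w^{-1}(R).$$
Then $V$ is a compact 3-manifold, on which $\wt\Omega$ is smooth. It is co-oriented by $\arg w$. We orient it so that $(q,w)\colon V\to S^2\times[\delta,R]$ preserves the orientation wherever $\f'\neq0$. Thus $\partial V=S_R-S_\delta$.

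The surface $S_\delta$ is a parallel copy of $S$. Near $z=\infty$ we can use $\f^{1/n}=z+O(1)$ as a fibre coordinate. In this coordinate $S_R$ consists of $n$ spheres $S^2\times\{\mathrm{pt}\}$, which bound disjoint balls in $D^3\times S^1$. Adding these balls to $V$ gives a Seifert hypersurface of $S$. Since $d\f=0$ on $S_\delta$, equation \eqref{Gamma} shows that $\wt\Gamma$ solves $d\Psi=\wt\Omega\Psi$ there. Let $\Psi_R$ be a solution on $S_R$. Then \eqref{defcs} reads:
\begin{equation}\label{three}
\CS(S,\rho)=\int_V\cs(\wt\Omega)+\WZ(\wt\Gamma|_{S_\delta})-\WZ(\Psi_R).
\end{equation}

\emph{The term at infinity.} Write $\wt\Omega=a\,dz+\xi$, where $\xi$ has components only along $S^2$. Over a point of $S^2$ which is not a pole, $a$ and $\xi$ are rational in $z$ and vanish at $z=\infty$. This is clear for $\Omega$, and $\wt\Omega$ differs from $\Omega$ by the gauge transformation $\wt u\,u^{-1}$, which is a polynomial in $1/(z-z_*)$ with constant term $1$. Near a pole $\wt\Omega=\Omega'$ is holomorphic in $t$, so the vanishing at $\infty$ persists at $t=0$. Hence $a$ and $\xi$ are $O(1/z)$, uniformly on $S^2$.

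Each component of $S_R$ is the graph of a function $z(q)$, of size about $R^{1/n}$ and with derivative bounded independently of $R$. So the pull-back of $\wt\Omega$ by this graph tends uniformly to zero as $R\to\infty$. If $\Psi_R$ is normalized to be $1$ at one point of each component, it therefore tends to $1$ in the $C^1$ topology. Thus $\WZ(\Psi_R)\to0$.

\emph{The integral over $V$.} We have $\cs(\wt\Omega)=\frac1{8\pi^2}\tr(a\,\xi\wedge\xi)\wedge dz$. Write this as $\nu\wedge\beta_q$, where $\nu$ is an area form on $S^2$ and $\beta_q$ is a 1-form on the fibre over $q$. Suppose that $q$ is neither a branch point nor a pole. Then $\beta_q$ is rational, and it has the following properties:
\begin{itemize}
\item[-] it is $O(z^{-3})\,dz$, uniformly in $q$, so it is regular at $\infty$;
\item[-] it has at most simple poles at the roots of $\f_q$, by \eqref{Gamma} and $d\f\wedge d\f=0$;
\item[-] it has no other pole, except possibly at $z_*$ when $q$ lies in one of the discs $D$.
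\end{itemize}
Where $\f'=0$, the tangent space of $V$ contains the whole fibre direction, so $\nu$ restricts to zero on $V$. Everywhere else $(q,w)$ is a local chart on $V$. By Fubini's theorem the integral over $V$ can therefore be computed fibre by fibre. Letting $R\to\infty$ and applying Lemma \ref{abel}, we find:
\begin{equation}\label{bulk}
\lim_{R\to\infty}\int_V\cs(\wt\Omega)=\int_{S^2}\nu\int_{w_q^{-1}[\delta,\infty]}\beta_q=-\frac1{2\pi i}\sum_{\text{poles}}\int_{D\times\partial\Delta}\big(\log(\delta-w)-\log\delta\big)\cs(\wt\Omega).
\end{equation}

\emph{The limit $\delta\to0$.} As $\wt\Gamma$ is smooth near $S$, the term $\WZ(\wt\Gamma|_{S_\delta})$ tends to $\WZ(\wt g)$. If there are no poles then \eqref{bulk} is zero, and the proof is complete. In general, substitute \eqref{bulk} in \eqref{three}. Every term has a limit, except perhaps $\frac{\log\delta}{2\pi i}\sum_qm_q$. Its imaginary part must therefore stay bounded, which forces $\sum_qm_q=0$. Finally, on each $D\times\Delta$, the function $\log(\delta-w)$ tends to a branch of $\log\f$ plus the constant $\log(-c)$. This constant contributes nothing, again because $\sum_qm_q=0$. So \eqref{bulk} tends to $-\sum_q\kappa_q$, and $\CS(S,\rho)=\WZ(\wt g)-\sum_q\kappa_q$.
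\end{Proof}

\subsection{Invariants of braid cobordisms}

By its definition, $\Hol$ is additive when two braided surfaces with solutions are glued along a side of the square. It therefore preserves vertical and horizontal composition.

\begin{Theorem}\label{cob}
Let $S$ and $S'$ be braided surfaces over $[0,1]^2$, related by an ambient isotopy with compact support in the interior of $[0,1]^2\times\C$. Let $g$ and $g'$ be solutions with poles on them, with the same boundary values. Then $\Hol(S,g)=\Hol(S',g')$.
\end{Theorem}

\begin{Proof}
Glue two copies of the square along their boundary, reversing the orientation of the second. We obtain braided surfaces $S\cup\overline{S'}$ and $S\cup\overline S$ over $S^2$, each with a solution with poles. Their holonomies are $\Hol(S,g)-\Hol(S',g')$ and $0$. The given isotopy, performed in the second half, carries one surface to the other. It fixes the fibres over the seam, and the meridians in such a fibre generate the fundamental group. So it also matches the two monodromies. By Theorem \ref{main} the two holonomies are equal.
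\end{Proof}

In particular $\Hol$ satisfies all the movie moves for braided surfaces, including those that involve branch points.

\subsection{Invariants of 2-knots}

Let $F$ be a 2-knot, and fix a presentation of $F$ as a braided surface. Let $\mathcal H_N(F)\subset\C/\Z$ be the set of values $\Hol(S,g)$. Here $S$ runs over the small deformations of the presentation, $\lambda$ over the non-resonant matrices, and $g$ over the solutions with poles whose monodromy is irreducible.

\begin{Corollary}\label{knots}
The set $\mathcal H_N(F)$ consists of the numbers $\CS(F,\rho)$, for all irreducible $\rho\colon\pi_1(S^4\setminus F)\to\mathrm{SL}_N(\C)$. It is finite, it is an isotopy invariant of $F$, and it changes sign when the orientation of $F$ is reversed. If $F$ is fibred, and its closed fibre $M$ is hyperbolic, then:
$$\Vol(M)=4\pi^2\max\big\{\,|\mathrm{Im}\,v|:v\in\mathcal H_2(F)\big\}.$$
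\end{Corollary}

\begin{Proof}
Given $\rho$, choose a logarithm $2\pi i\lambda_0$ of the image of a meridian, such that the eigenvalues of $\lambda_0$ have real parts in $[0,1)$. Then $j=\tr\lambda_0$ is an integer, and $\lambda=\lambda_0-j/N$ is traceless and non-resonant. Multiply $\rho$ by the central character that sends a meridian to $e^{-2\pi ij/N}$. The result is the monodromy of a colouring, and it agrees with $\rho$ on a Seifert hypersurface. The first statement now follows from Theorems \ref{exist} and \ref{main}. The set is finite because the representation variety has finitely many path components. Reversing $F$ reverses its Seifert hypersurfaces.

In the fibred case the knot group is $\pi_1(M)\rtimes\Z$. By Mostow rigidity the holonomy representation of $M$ extends to a representation of this group in $\mathrm{PSL}_2(\C)$. It lifts to $\mathrm{SL}_2(\C)$, since $H^2(S^4\setminus F;\Z/2)=0$. For any representation of $\pi_1(M)$ in $\mathrm{SL}_2(\C)$, the number $4\pi^2|\mathrm{Im}\CS|$ is the absolute value of its volume \cite{GTZ}. This is at most $\Vol(M)$, with equality for the holonomy representation \cite{Du}.
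\end{Proof}

\begin{Example}[Twist-spun knots]
The $k$-twist spin of a knot $K$, for $k\geq1$, is fibred. Its closed fibre is the $k$-fold cyclic branched cover of $K$ \cite{Ze}.
\begin{enumerate}
\item The 2-twist-spun trefoil has fibre $L(3,1)$ and group $\Z/3\rtimes\Z$. Its irreducible representations in $\mathrm{SL}_2(\C)$ are non-trivial on $\Z/3$. By \cite{KK}, $\mathcal H_2$ is $\{1/3\}$ or $\{-1/3\}$, according to the orientation.
\item The 5-twist-spun trefoil has the Poincar\'e sphere as fibre, so its Alexander module is trivial. Its group is the product of the binary icosahedral group with $\Z$. By \cite{FS}, $\mathcal H_2=\pm\{1/120,\,49/120\}$.
\item For $k\geq4$ the $k$-twist spin of the figure-eight knot has a hyperbolic fibre, whose volume is given by Corollary \ref{knots}.
\end{enumerate}
In the first two cases the holonomy distinguishes the 2-knot from its reverse; compare \cite{Ta}.
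\end{Example}

\begin{Remark}\label{pert}
Fix a closed braided surface and an unbranched point of $S^2$. If the residues $X_a$ at that point are small, then $\rho$ is close to the trivial representation. The representations that are trivial on longitudes form an algebraic set, which is locally path connected. So $\Hol(S,g)=0$ by Theorem \ref{main}. Thus the holonomy vanishes identically at weak coupling. The non-zero values above come from global solutions of \eqref{sch}, and they do not appear in any expansion in the coupling constant.
\end{Remark}

\end{document}
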